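\documentclass{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}

\title[Sharp multiplicity for Dirac equations on graphs]{Sharp Multiplicity and Nonrelativistic Limit of Normalized Dirac Bound States on Noncompact Metric Graphs for All Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We count the normalized bound states of the Dirac equation on a noncompact metric graph, with nonlinearity $a|u|^{p-2}u$ on the compact core. For every $p>2$ and every speed of light $c$, we obtain arbitrarily many bound states, distinct modulo phase, when $a$ is large. The number of their nodal patterns has exact order $\Lambda^N$, where $N$ is the number of bounded edges and $\Lambda$ is an explicit function of $a$ and $c$. For $p<4$ a bound state always exists, while for $p\ge4$ there is none if $\Lambda$ is small. We also establish the nonrelativistic limit for all $p>2$.

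\section{Introduction}

This paper concerns the number of solutions $(u,\omega)$ of
\begin{equation}\label{dirac}
\mathscr D_cu-\omega u=a\chi_\K|u|^{p-2}u,\qquad \int_\G|u|^2\,dx=1,
\end{equation}
where $p>2$, $a,m,c>0$, $u=(u^1,u^2)^T:\G\to\mathbb C^2$ and
\[
\mathscr D_cu=-ic\begin{pmatrix}0&1\\1&0\end{pmatrix}u'+mc^2\begin{pmatrix}1&0\\0&-1\end{pmatrix}u .
\]
The metric graph $\G$ is connected and has finitely many edges, at least one of which is a half-line. Its compact core $\K$, the union of the bounded edges $[0,\ell_e]$, is nonempty. The spinor $u$ is edgewise $H^1$ and satisfies the Kirchhoff-type conditions of \cite{BCT}: at each vertex $u^1$ is continuous and the outgoing values of $u^2$ sum to zero. The \emph{outgoing value} is $u_e^2(0)$ at the initial end of an edge and $-u_e^2(\ell_e)$ at its terminal end. By a \emph{bound state} we mean a solution of \eqref{dirac} with $|\omega|<mc^2$. Solutions with other frequencies vanish on all half-lines and are not considered here.

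The Schr\"odinger counterpart of \eqref{dirac} is
\begin{equation}\label{nls}
-\tfrac1{2m}f''+\nu f=a\chi_\K|f|^{p-2}f,\qquad \|f\|_{L^2}=1,
\end{equation}
with Kirchhoff conditions. For $p<6$, Serra and Tentarelli proved multiplicity for large $a$ \cite{ST1}, and nonexistence results for $p\ge4$ and small $a$ \cite{ST2}. For $p>6$, Carrillo, Galant, Jeanjean and Troestler \cite{CGJT} found infinitely many solutions for every $a$.

For the Dirac equation, the problem with fixed frequency was treated by Borrelli, Carlone and Tentarelli \cite{BCT}. He and Ji \cite{HJ1} solved \eqref{dirac} for $2<p<4$ if $a$ is small, or if $\K$ is a tree with at most one leaf carrying no half-line. They also gave conditional results for $p\ge4$, and in \cite{HJ2} they studied one solution as $c\to\infty$ for $p<6$. The closest work is that of Chen and Guo \cite{CG}. Their main theorem gives $k$ pairs $\pm u$ of solutions when $2<p<6$, $a\ge a_k$ and $c\ge c(a)$, and they show that these solutions converge to solutions of \eqref{nls}.

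We remove the restrictions on $p$ and $c$ and determine the order of the multiplicity. Since \eqref{dirac} is invariant under $u\mapsto e^{i\theta}u$, different pairs $\pm u$ may describe the same state. We therefore distinguish solutions by their zeros.

A vertex where exactly two ends of bounded edges and no half-line meet has no effect on the equation. We erase all such vertices and let $N\ge1$ be the resulting number of bounded edges. The \emph{nodal vector} of $u$ is $(n_1,\dots,n_N)$, where $n_e$ is the number of isolated zeros of $u^1$ inside the edge $e$. Let $\mathcal N(a,c)$ be the number of different nodal vectors of bound states, and put
\[
\Lambda=\Lambda(a,c):=\frac ac+
\begin{cases}
\sqrt a,&2<p\le6,\\
a^{\frac2{p-2}}c^{\frac{p-6}{p-2}},&p>6.
\end{cases}
\]
We call $u$ \emph{currentless} if $\Re(u^1\overline{u^2})\equiv0$. On a tree every bound state is currentless (see Section~\ref{sec:pre}).

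\begin{theorem}\label{main}
Let $p>2$ and $m,c_0>0$ be arbitrary. There is $C=C(\G,p,m,c_0)>1$ such that the following holds for all $a>0$ and $c\ge c_0$.
\begin{enumerate}
\item One has $\mathcal N(a,c)\le C(1+\Lambda)^N$. If $\Lambda\ge C$, then
\[
C^{-1}\Lambda^N\le\mathcal N(a,c)\le C\Lambda^N .
\]
\item If $2<p<4$, there is a bound state with $u^1>0$.
\item If $p\ge4$ and $\Lambda\le C^{-1}$, there is no bound state.
\item If $p$ is rational, the bounds in \textup{(i)} also hold for the number of connected components, in $H^1\times\R$, of the set of currentless bound states.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
One always has $\Lambda\ge\sqrt a$. Hence, for every $p>2$ and $c\ge c_0$, there are $k$ bound states distinct modulo phase as soon as $a\ge C'k^{2/N}$, with $C'$ independent of $c$. For fixed $c$, $\mathcal N$ grows like $a^N$. For $p>6$ and any fixed $a>0$, it grows like $c^{N(p-6)/(p-2)}$.

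The theorem leaves two points open. For irrational $p$, and for states carrying a current around a cycle, the upper bound counts only nodal vectors. For $p\ge4$, existence is not decided in the window $C^{-1}<\Lambda<C$.
\end{remark}

\begin{theorem}\label{limit}
Let $p>2$ and $m>0$. There is $C=C(\G,p,m)$ with the following property. Let $a\ge C$ if $p\le6$, and let $a>0$ be arbitrary if $p>6$. Then there is a set $A\subset\N^N$, with at least $C^{-1}a^{N/2}$ elements if $p\le6$ and infinite if $p>6$, such that each $n\in A$ is the nodal vector of a bound state $(u_{c,n},\omega_{c,n})$ for all $c\ge c(a,n)$. Every sequence $c\to\infty$ has a subsequence along which
\[
mc^2-\omega_{c,n}\to\nu_n>0,\qquad \|u^1_{c,n}-f_n\|_{H^1}\to0,\qquad \|u^2_{c,n}\|_{H^1}=O(1/c),
\]
where $(f_n,\nu_n)$ solves \eqref{nls}. Limits belonging to different $n$ are not proportional.
\end{theorem}

The proofs do not use the minimax scheme of \cite{CG}. We place a periodic orbit on each bounded edge and match the orbits at the vertices. Such matching is a familiar tool for the Schr\"odinger equation on special graphs \cite{KNP,ACT}. In particular, Band, Gnutzmann and Krueger \cite{BGK} used it to prescribe nodal vectors for the cubic equation on compact stars.

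To handle an arbitrary graph, we choose periods that are close to one another but whose differences have very different sizes. This forces a sign change in every vertex condition, uniformly in $c$. The resulting solutions do not vanish on the half-lines, so their mass diverges as $\omega\to-mc^2$. A fixed point argument then adjusts the mass.

Section~\ref{sec:pre} contains the estimates for periodic orbits. Sections~\ref{sec:low} and~\ref{sec:up} give the lower and upper bounds. Section~\ref{sec:thr} treats the cases $p<4$ and $p\ge4$ and completes the proof of Theorem~\ref{main}. Section~\ref{sec:nr} proves Theorem~\ref{limit}. Connected components are counted in the appendix.

\section{Preliminary results}\label{sec:pre}

Constants implicit in $\lesssim$ and $\asymp$ depend only on $\G,p,m,c_0$. Set
\[
q=\frac{p-2}2,\quad s=\min\Big\{\frac12,\frac1q\Big\},\quad M=mc,\quad b=\frac ac,\quad \mu=b^{1/q},\quad \delta=\frac{mc^2-\omega}c\in(0,2M).
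\]
Then $M\gtrsim1$ and $\Lambda\asymp b+b^sM^{1-s}$. Write $\sqrt\mu\,u=(f,ig)^T$ and $r=|f|^2+|g|^2$. Problem \eqref{dirac} becomes
\begin{equation}\label{ode}
f'=-(2M-\delta+\chi_\K r^q)g,\qquad g'=(\chi_\K r^q-\delta)f,
\end{equation}
with the same vertex conditions and with mass $\M:=\int_\G r=\mu$. On a half-line issuing from $v$,
\begin{equation}\label{tail}
(f,g)=f(v)(1,\tau)e^{-\kappa x},\qquad \kappa=\sqrt{\delta(2M-\delta)},\quad \tau=\sqrt{\frac{\delta}{2M-\delta}},
\end{equation}
and the mass of this half-line is $|f(v)|^2(1+\tau^2)/(2\kappa)$. We denote by $j_v$ the number of half-lines at $v$.

On a bounded edge the vector field in \eqref{ode} is $C^1$, and it conserves
\[
H=\frac{r^{q+1}}{q+1}-\delta r+2M|g|^2=\Phi(r)-2M|f|^2,\qquad \Phi(r):=\frac{r^{q+1}}{q+1}+(2M-\delta)r .
\]
Moreover,
\begin{equation}\label{rprime}
r'=-4M\Re(f\bar g),\qquad |r'|\le2Mr .
\end{equation}
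The current $\Im(f\bar g)$ is constant on each edge, is balanced at each vertex and vanishes on half-lines. Hence it is zero on a tree. By uniqueness for \eqref{ode}, on an edge without current $(f,g)$ is a constant phase times a real solution.

Consider now real solutions of the system on the core, and write $f+ig=\sqrt r\,e^{i\theta}$. Then
\begin{equation}\label{Omega}
\theta'=\Omega:=r^q-\delta+2M\sin^2\theta=\partial_rH=\frac Hr+\frac q{q+1}r^q .
\end{equation}
Let $h>0$. For fixed $\theta$, $H$ is convex in $r$, vanishes at $r=0$ and tends to infinity. So $\{H=h\}$ is a single periodic orbit $r=r(\theta,h)$, symmetric in both axes, and $\partial_hr=1/\Omega>0$. Define
\[
R=\max_\theta r=r(0,h),\qquad T=\int_0^\pi\frac{d\theta}\Omega,\qquad I=\int_0^\pi\frac{r\,d\theta}\Omega .
\]
Thus $T$ is the distance between consecutive zeros of $f$, and $I$ is the mass between them. We also put
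\[
S=\sqrt{R^q(R^q+M)},\qquad \varepsilon=\frac{(q+1)h}{R^{q+1}}=1-\frac{(q+1)\delta}{R^q}\in(0,1).
\]

\begin{lemma}\label{period}
Uniformly in $M$, $\delta\in(0,2M)$ and $h>0$, the following hold.
\begin{enumerate}
\item $S^{-1}\lesssim T\lesssim(\varepsilon S)^{-1}$ and $\delta<R^q\lesssim\delta+\min\{T^{-1},T^{-2}/M\}$.
\item $I\gtrsim R/S$. If $q>2$ and $\delta\le M$, then $I\lesssim\delta^{1/q}(M\delta)^{-1/2}$.
\item The map $h\mapsto T$ is a decreasing bijection of $(0,\infty)$, and $T$ is a convex function of $h^{q+1}$.
\item If $h_1\le h_2$, then, with $T_i=T(h_i)$ and $R_i=R(h_i)$,
\[
\log\frac{T_1}{T_2}\gtrsim\int_1^{R_2/R_1}(1-x^{-q})\frac{dx}x .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{Omega}, $\Omega\ge h/R=\varepsilon R^q/(q+1)$. Hence
\[
\Omega\le R^q+2M\sin^2\theta\le\Omega+2R^q\lesssim\Omega/\varepsilon .
\]
The bounds on $T$ follow from $\int_0^\pi(\alpha+\beta\sin^2\theta)^{-1}d\theta=\pi/\sqrt{\alpha(\alpha+\beta)}$. If $\varepsilon\le1/2$, then $R^q\le2(q+1)\delta$. Otherwise $S\lesssim1/T$, and we use $R^q\le\min\{S,S^2/M\}$.

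(ii) Let $J$ be the set of $\theta\in[0,\pi]$ with $2M\sin^2\theta\le(1-2^{-q})R^q/(q+1)$. For $\theta\in J$ the value of $H$ at $(R/2,\theta)$ is at most $h/2$. Therefore
\begin{equation}\label{J}
|J|\gtrsim R^q/S,\qquad\text{and}\qquad R/2\le r\le R,\quad \Omega\le2R^q\quad\text{on }J .
\end{equation}
This gives $I\gtrsim R/S$.

Let $q>2$ and $\delta=2M\sin^2\theta_0$ with $0<\theta_0\le\pi/4$. By \eqref{Omega}, $r^q\lesssim\Omega$, and for $0\le\theta\le\pi/2$,
\[
M|\theta^2-\theta_0^2|\lesssim|2M\sin^2\theta-\delta|=|\Omega-r^q|\lesssim\Omega .
\]
Thus
\[
I\lesssim\int_0^{\pi/2}\Omega^{\frac1q-1}d\theta\lesssim M^{\frac1q-1}\theta_0^{\frac2q-1}\int_0^\infty|x^2-1|^{\frac1q-1}dx .
\]
The last integral is finite because $q>2$, and $\theta_0\asymp\sqrt{\delta/M}$.

(iii) Differentiation gives
\begin{equation}\label{Tprime}
-T'(h)=q\int_0^\pi r^{q-1}\Omega^{-3}d\theta=qh^q\int_0^\pi(r/h)^q\,r^{-1}\Omega^{-3}d\theta>0 .
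\end{equation}
The functions $r$, $\Omega$ and $h/r=r^q/(q+1)-\delta+2M\sin^2\theta$ increase with $h$. So $-h^{-q}T'$ decreases, which is the convexity claim. By (i), $T\to0$ as $h\to\infty$. By \eqref{rprime},
\begin{equation}\label{rmin}
\Phi^{-1}(h)=\min_\theta r\ge Re^{-2MT}\ge\delta^{1/q}e^{-2MT},
\end{equation}
so $T\to\infty$ as $h\to0$.

(iv) By \eqref{J}, \eqref{Tprime} and (i), $-T'\gtrsim R^{-q-1}/S\gtrsim\varepsilon R^{-q-1}T$. Also $dh/dR=R^q-\delta\gtrsim R^q$. Hence, for $R\ge R_1$,
\[
-\frac{d\log T}{d\log R}\gtrsim\varepsilon\ge1-(R_1/R)^q ,
\]
and it remains to integrate.
\end{proof}

The orbit $\{H=h\}$ consists of the two curves $g=\pm G(h,f)$, $|f|\le\sqrt R$, where
\[
G(h,f)^2=\Phi^{-1}(h+2Mf^2)-f^2 .
\]
This expression increases with $h$ and is strictly concave in $f^2$. So $G(h,\cdot)$ has a unique maximum point $y(h)$ in $[0,\sqrt R]$. It satisfies $y(h)<\sqrt R$ and depends continuously on $(h,\delta)$. The next lemma provides the sign changes at the vertices.

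\begin{lemma}\label{vertex}
There is $\eta>0$, independent of $M$ and $\delta$, such that for $0<h_1\le h_2\le h_3$ with $T_1\le(1+\eta)T_3$:
\begin{enumerate}
\item $G(h_3,y(h_1))<2G(h_1,y(h_1))$;
\item if $T_1-T_2<\eta(T_1-T_3)$, then $2N\,G(h_2,\sqrt{R_1})<G(h_3,\sqrt{R_1})$;
\item if $\delta\ge\min\{M,T_1^{-2}/M\}$, then $2N\,G(h_3,\sqrt{R_1})<\tau\sqrt{R_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{period}(iv), $R_3/R_1\to1$ uniformly as $\eta\to0$. Since $dh/dR\le R^q$, we may assume that $R_3\le2R_1$ and that $\rho:=(h_3-h_1)/R_1^{q+1}$ is as small as we wish.

(i) Let $y=y(h_1)$, $G_1=G(h_1,y)$ and $r=y^2+G_1^2$. The derivative of $G^2$ with respect to $f^2$ is $(\delta-r^q)/\Phi'(r)$. By maximality, $r^q\ge\delta$ and $(r^q-\delta)y^2=0$. Hence, by \eqref{Omega},
\[
\Phi'(r)G_1^2=(r^q-\delta)y^2+\Phi'(r)G_1^2=r\Omega\ge h_1+\frac q{q+1}\delta^{1+1/q}\gtrsim R_1^{q+1}.
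\]
For the last inequality, distinguish $\varepsilon\ge1/2$ from $\varepsilon<1/2$. Concavity of $\Phi^{-1}$ now gives
\[
G(h_3,y)^2-G_1^2\le\frac{h_3-h_1}{\Phi'(r)}\lesssim\rho\,G_1^2 .
\]

(ii) Put $Y_i=G(h_i,\sqrt{R_1})^2$. Then $\Phi(R_1+Y_i)-\Phi(R_1)=h_i-h_1$ and $R_1+Y_i\le R_i\le2R_1$, so
\begin{equation}\label{Y}
2^{-q}(h_i-h_1)\le\Phi'(R_1)Y_i\le h_i-h_1 .
\end{equation}
Let $\Delta=h_3-h_1>0$ and $\zeta=(h_2-h_1)/\Delta\in[0,1]$. We have $\int_0^{\zeta\Delta}(h_1+x)^qdx\ge\zeta^{q+1}\int_0^\Delta(h_1+x)^qdx$. Together with Lemma~\ref{period}(iii), this yields
\[
\zeta^{q+1}\le\frac{h_2^{q+1}-h_1^{q+1}}{h_3^{q+1}-h_1^{q+1}}\le\frac{T_1-T_2}{T_1-T_3}<\eta .
\]
Thus $Y_2/Y_3\le2^q\eta^{1/(q+1)}$.

(iii) By \eqref{Y}, Lemma~\ref{period}(i) and the assumption on $\delta$,
\[
\frac{Y_3}{\tau^2R_1}\le\frac{\rho R_1^q(2M-\delta)}{\delta(R_1^q+2M-\delta)}\le\rho\,\frac{\min\{R_1^q,2M\}}\delta\lesssim\rho .\qedhere
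\]
\end{proof}

The mass will be adjusted by the following form of Schauder's theorem.

\begin{lemma}\label{fixed}
Let $X$ be a nonempty compact convex subset of a Banach space and let $\delta_1<\delta_2$. Let $\Psi:X\times[\delta_1,\delta_2]\to X$ and $\M:X\times[\delta_1,\delta_2]\to\R$ be continuous. Suppose that $\M-\mu$ has one strict sign at all fixed points of $\Psi(\cdot,\delta_1)$, and the opposite strict sign at all fixed points of $\Psi(\cdot,\delta_2)$. Then $\Psi(x,\delta)=x$ and $\M(x,\delta)=\mu$ for some $(x,\delta)$.
\end{lemma}

\begin{proof}
Say $\M<\mu$ at the fixed points for $\delta_1$. Let $\Pi$ be the projection of $\R$ onto $[\delta_1,\delta_2]$. The map $(x,\delta)\mapsto(\Psi(x,\delta),\Pi(\delta+\mu-\M(x,\delta)))$ has a fixed point. The sign conditions exclude $\delta=\delta_1$ and $\delta=\delta_2$, so $\M=\mu$ there.
\end{proof}

\section{The Lower Bound}\label{sec:low}

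Number the bounded edges $1,\dots,N$ with the loops first. With $\eta$ from Lemma~\ref{vertex}, set
\[
\mathcal C=\{T\in(0,\infty)^N:\ T_1<(1+\eta)T_N,\ \ T_i-T_j<\eta(T_i-T_l)\ \text{ for } i\le j<l\}.
\]
This is an open cone, and it contains $(1-\zeta^{N+1-e})_{e=1}^N$ for small $\zeta>0$. Taking $i=j$ shows that $T_1>\dots>T_N$ on $\mathcal C$.

Fix a closed ball inside the open cone $\{(\ell_e/T_e)_e:T\in\mathcal C\}$, and let $\Gamma$ be the cone it generates. Write $|n|=\sum n_e$. There is $k_0$ such that
\[
X_n:=\prod_e\Big[\frac{\ell_e}{n_e+1},\frac{\ell_e}{n_e-1}\Big]\subset\mathcal C\qquad\text{if } n\in\Gamma\cap(4\N)^N,\ |n|\ge k_0 .
\]
We call such $n$ \emph{admissible}. For fixed $0\le\alpha<\beta$ and large $L$, the number of admissible $n$ with $\alpha L<|n|<\beta L$ is comparable to $L^N$. For admissible $n$ put
\[
k=\max_e\frac{n_e+1}{\ell_e},\qquad \delta_0=\min\{M,k^2/M\}.
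\]
Then $1/T_e\le k$ and $k\asymp|n|\asymp n_e\asymp1/T_e$ on $X_n$.

Let $V'$ be the set of vertices of degree at least two in $\G$, and let $X=X_n\times[0,1]^{V'}$. Take $\delta\in[\delta_0,2M)$ and $x=(T,\xi)\in X$. Let $h_e$ be the level with $T(h_e)=T_e$, so that $h_1<\dots<h_N$. Let $h_v$ be the least level among the bounded edges at $v$, and put $F_v=\sqrt{R(h_v)}$. We assign a value $f_v$ to each vertex and a sign $\alpha_{e,v}$ to each end of a bounded edge. The two ends of a loop are counted separately.
\begin{itemize}
\item If $v$ has degree one, then $f_v=F_v$ and $\alpha_{e,v}=-1$.
\item If $j_v\ge1$, then $f_v=\xi_vF_v$ and all signs are $-1$.
\item Otherwise $v$ has degree at least three, and $f_v=(1-\xi_v)y(h_v)+\xi_vF_v$. The edge of largest index at $v$ gets the sign $+1$ and all other ends get $-1$. That edge is not a loop, because $\G$ is connected and the loops come first.
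\end{itemize}

Let $Z_h$ be the $2T$-periodic solution on the core with $Z_h(0)=(\sqrt R,0)$. For $0\le f\le\sqrt R$, define $t(h,f)\in[0,T/2]$ by $Z_h(\pm t(h,f))=(f,\pm G(h,f))$. On an edge $e$ from $v$ to $w$ take the function
\[
Z_{h_e}\big(\,\cdot+\alpha_{e,v}t(h_e,f_v)\big),
\]
and on the half-lines take \eqref{tail} with $f(v)=f_v$. Let $\M(x,\delta)$ be the total mass of these functions, and set
\begin{align*}
P_e&=n_eT_e-\alpha_{e,v}t(h_e,f_v)-\alpha_{e,w}t(h_e,f_w)-\ell_e,\\
B_v&=j_v\tau f_v+\sum_{e\text{ bounded, at }v}\alpha_{e,v}G(h_e,f_v).
\end{align*}
All these quantities are continuous in $(x,\delta)$.

If $P_e=0$, then, since $n_e$ is even, at either end $v$ of $e$ the first component equals $f_v$ and the outgoing value of the second is $\alpha_{e,v}G(h_e,f_v)$. At a vertex of degree one, $B_v=0$ automatically. So a common zero of all $P_e$ and all $B_v$, $v\in V'$, gives a solution of \eqref{ode} on $\G$ that satisfies the vertex conditions. We call it an \emph{$n$-wave}.

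\begin{lemma}\label{wave}
Every $n$-wave has nodal vector $n$. Let $\delta_0\le\delta_1<\delta_2<2M$. Suppose that $\M-\mu$ has one strict sign on all $n$-waves with $\delta=\delta_1$, and the opposite strict sign on all those with $\delta=\delta_2$. Then there is an $n$-wave of mass $\mu$ with $\delta\in(\delta_1,\delta_2)$.
\end{lemma}

\begin{proof}
Since $0\le t\le T_e/2$, we have $P_e\le0$ when $T_e=\ell_e/(n_e+1)$ and $P_e\ge0$ when $T_e=\ell_e/(n_e-1)$.

We claim that $B_v<0$ when $\xi_v=0$ and $B_v>0$ when $\xi_v=1$. There are at most $2N$ ends of bounded edges at $v$. If $j_v\ge1$, the first inequality is clear and the second follows from Lemma~\ref{vertex}(iii). If $j_v=0$, there are at least two negative terms, each of modulus at least $G(h_v,f_v)$. So the first inequality follows from Lemma~\ref{vertex}(i). The second follows from Lemma~\ref{vertex}(ii) and the definition of $\mathcal C$, with $i$ and $l$ the smallest and largest indices at $v$.

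In particular, an $n$-wave has $0<\xi_v<1$. Thus all $f_v>0$ and $t(h_e,f_v)<T_e/2$. The first component of $Z_{h_e}$ vanishes exactly at the odd multiples of $T_e/2$, so the nodal vector is $n$.

Let $\Psi(x,\delta)$ be the projection of $x-(P,B)(x,\delta)$ onto the box $X$. By the signs on the faces, its fixed points are exactly the zeros of $(P,B)$, as in the usual proof of the Poincar\'e--Miranda theorem. Now apply Lemma~\ref{fixed}.
\end{proof}

\begin{lemma}\label{mass}
The mass of an $n$-wave satisfies the following.
\begin{enumerate}
\item For fixed $n$ and $M$, $\M\to\infty$ uniformly as $\delta\to2M$.
\item If $\delta=\delta_0$, then $\M\lesssim\min\{k,k^2/M\}^{1/q}$.
\item If $k\le M$ and $\delta_0\le\delta\le M$, then $R(h_e)^q\asymp\delta$ and $\M\gtrsim k\delta^{1/q}(M\delta)^{-1/2}$. If moreover $q>2$, then $\M\asymp k\delta^{1/q}(M\delta)^{-1/2}$.
\end{enumerate}
\end{lemma}

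\begin{proof}
If $j_v\ge1$, then $j_v\tau f_v=\sum_eG(h_e,f_v)$. Hence the mass of each half-line at $v$ is comparable to $\kappa^{-1}\max_er_e(v)$, where the maximum is over the ends of bounded edges at $v$. Since $\kappa\to0$ as $\delta\to2M$, (i) follows from \eqref{rmin}.

For (ii), note that $\delta_0\le\min\{k,k^2/M\}$. So $R(h_e)^q\lesssim\min\{k,k^2/M\}$ by Lemma~\ref{period}(i). Also $\kappa\ge\sqrt{M\delta_0}=\min\{M,k\}\gtrsim1$.

In (iii) we have $\delta\ge k^2/M$, so $R(h_e)^q\asymp\delta$ by Lemma~\ref{period}(i), and $S\asymp\kappa\asymp\sqrt{M\delta}$. The half-lines contribute $O(\delta^{1/q}(M\delta)^{-1/2})$. The edge $e$ contributes between $(n_e-1)I(h_e)$ and $(n_e+1)I(h_e)$, and Lemma~\ref{period}(ii) applies.
\end{proof}

\begin{proposition}\label{lower}
There is $\gamma=\gamma(\G,p,m,c_0)>0$ such that an $n$-wave of mass $\mu$ exists for every admissible $n$ with $|n|\le\gamma\Lambda$.
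\end{proposition}

\begin{proof}
By Lemmas~\ref{wave} and~\ref{mass}(i), it suffices to find $\delta_1\in[\delta_0,M]$ at which all $n$-waves have $\M<\mu$.

If $b\ge M$, then $k\lesssim\gamma b$, and $\delta_1=\delta_0$ gives $\M\lesssim k^{1/q}\lesssim\gamma^{1/q}\mu$.

If $b<M$, then $k\lesssim\gamma b^sM^{1-s}$, so $k\le M$ for small $\gamma$. For $q\le2$, the choice $\delta_1=\delta_0$ gives $\M\lesssim(k^2/M)^{1/q}\lesssim\gamma^{2/q}\mu$. For $q>2$, the choice $\delta_1=M$ gives $\M\lesssim kM^{1/q-1}\lesssim\gamma\mu$. In each case a small $\gamma$ suffices.
\end{proof}

\section{The Upper Bound}\label{sec:up}

\begin{lemma}\label{turns}
Let $(f,g)$ be a nonconstant real periodic solution of the system on the core, with least period $P\le\ell_e$. If $\int_0^{\ell_e}r\le\mu$, then $j:=\lfloor\ell_e/P\rfloor\lesssim\Lambda$.
\end{lemma}

\begin{proof}
Note that $j\asymp1/P$. Let $h$ be the value of $H$ and let $R=\max r$.

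Suppose first that $h>0$ and $R^q\ge4(q+1)M$. Then $\varepsilon\ge1/2$, and Lemma~\ref{period} gives $j\asymp S\asymp R^q$ and $\mu\gtrsim jR/S\asymp j^{1/q}$. Hence $j\lesssim b$.

In all other cases we claim that
\begin{equation}\label{three}
R^q\lesssim M,\qquad j\lesssim\sqrt{MR^q},\qquad \mu\gtrsim jR^{1-q/2}M^{-1/2}.
\end{equation}
For $h>0$ this follows from Lemma~\ref{period}(i),(ii), since now $S\asymp\sqrt{MR^q}$.

Let $h\le0$. Then $f$ has no zero, $r^q\le(q+1)\delta$ and $2Mg^2\le\delta r$. Since $g'$ has mean zero, $R^q\ge\delta$. Differentiating \eqref{rprime} twice gives
\[
r'''=-4\big[(r^q-\delta)(2M+r^q-\delta)+qMr^{q-1}(f^2-g^2)\big]r',
\]
and the bracket is $O(M\delta)$. As $r'\not\equiv0$, Sturm comparison shows that its zeros are at distance $\gtrsim(M\delta)^{-1/2}$ from one another. So $P\gtrsim(M\delta)^{-1/2}$. Furthermore $|r'|\le\sqrt{8M\delta}\,r$, so each period carries mass $\gtrsim R(M\delta)^{-1/2}$. This proves \eqref{three}.

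If $q\le2$, insert $R^q\gtrsim j^2/M$ in the last inequality of \eqref{three}. This gives $\mu\gtrsim(j^2/M)^{1/q}$. If $q>2$, insert $R^q\lesssim M$ to get $\mu\gtrsim jM^{1/q-1}$. In both cases $j\lesssim b^sM^{1-s}$.
\end{proof}

\begin{proposition}\label{upper}
The nodal vector of every bound state satisfies $n_e\lesssim1+\Lambda$ for all $e$.
\end{proposition}

\begin{proof}
At an isolated zero of $f$ in $e$ we have $g\ne0$, by uniqueness. After multiplication by a phase, the solution is real at that point, hence on all of $e$, and $h=\Phi(g^2)>0$. Thus $n_e\le1+\ell_e/T$. Either $2T>\ell_e$, or Lemma~\ref{turns} applies with $P=2T$.
\end{proof}

\section{The Mass-Subcritical, Mass-Critical and Mass-Supercritical Cases}\label{sec:thr}

For $p<4$ we freeze the potential and solve a linear eigenvalue problem. This device is classical for Hartree equations \cite{W}.

\begin{proposition}\label{sub}
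If $2<p<4$, then for all $a,c>0$ there is a bound state with $f>0$ and $g$ real.
\end{proposition}

\begin{proof}
Here $q<1$. In this proof constants may also depend on $M$. Let $X$ be the set of edgewise continuous $w\ge0$ on $\K$ with $\int_\K w=1$ and $w(x)\le e^{2qM|x-x'|}w(x')$ for $x,x'$ in the same edge. It is convex, and compact in the uniform norm. For $w\in X$, $\delta\in(0,2M)$ and $t\ge0$, consider the form
\[
Q(\phi)=\int_\K\Big(\frac{\phi'^2}{2M-\delta+tw}+(\delta-tw)\phi^2\Big)dx+\tau\sum_vj_v\phi(v)^2
\]
on continuous real $H^1$ functions on the connected graph $\K$. Its lowest eigenvalue has a nonnegative eigenfunction $f$. Put $g=-f'/(2M-\delta+tw)$ and extend by \eqref{tail}. The pair $(f,g)$ satisfies the vertex conditions and solves \eqref{ode} with $tw$ in place of $r^q$. In particular, \eqref{rprime} holds.

If $f\ge0$ vanishes at a point, the outgoing values of $g$ there are nonpositive and sum to zero. So they all vanish, and by uniqueness and connectedness $(f,g)\equiv0$. Hence $f>0$. It follows that the lowest eigenvalue is simple and strictly decreasing in $t$. It is positive for $t=0$, and $Q(1)=\delta|\K|-t+\tau\sum j_v$. Therefore it vanishes for exactly one $t=t(w,\delta)$, and
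\begin{equation}\label{tbound}
0<t\le\delta|\K|+\tau\sum_vj_v .
\end{equation}
Fix this $t$ and normalize $(f,g)$ by $\int_\K r^q=t$. Set $\Psi(w,\delta)=r^q/t$ and $\M=\int_\G r$. By \eqref{rprime}, $\Psi$ takes values in $X$. By simplicity of the eigenvalue, $t$, $\Psi$ and $\M$ are continuous. Fixed points of $\Psi(\cdot,\delta)$ solve \eqref{ode}. By Lemma~\ref{fixed}, it remains to show that their mass tends to $0$ as $\delta\to0$ and to $\infty$ as $\delta\to2M$.

As $\delta\to0$ we have $\tau\asymp\kappa\asymp\sqrt\delta$. Then \eqref{tbound} gives $r^q=tw\lesssim\sqrt\delta$ on $\K$. Hence $\M\lesssim\delta^{\frac1{2q}-\frac12}\to0$.

Suppose that $\M$ stays bounded along a sequence of fixed points with $\delta\to2M$. By \eqref{rprime}, $r$ is bounded on $\K$. So a subsequence converges in $C^1$ on each bounded edge to a solution of $f'=-r^qg$, $g'=(r^q-2M)f$ with $f\ge0$. The limit is nonzero, because $Q(f)=0$ forces $\max_\K r^q\ge\delta$. Since $\kappa\to0$, bounded mass implies $f(v)\to0$ and $\tau f(v)\to0$ whenever $j_v\ge1$. Thus the limit satisfies the vertex conditions on $\K$ alone, and $f$ vanishes at a vertex. The sign argument above shows that the limit is zero, a contradiction.
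\end{proof}

The next proof adapts the Gagliardo--Nirenberg argument of \cite{ST2}.

\begin{proposition}\label{super}
If $p\ge4$ and a bound state exists, then $\Lambda\gtrsim1$.
\end{proposition}

\begin{proof}
We may assume $b\le1$. Let $\bar r$ be the maximum of $r$ on a bounded edge. Since $|H-r^{q+1}/(q+1)|\le2Mr$, on that edge
\[
r^{q+1}\ge\bar r^{\,q+1}-4(q+1)M\bar r .
\]
If $\bar r^{\,q}\ge8(q+1)M$, this gives $\mu\gtrsim\bar r$. In either case $r^q\lesssim M+b\lesssim M$ on $\K$.

Integrating $(f\bar g)'$ over $\G$ and using the vertex conditions, we find
\[
\int_\G(2M-\delta+\chi_\K r^q)|g|^2+\delta\int_\G|f|^2=\int_\K r^q|f|^2 .
\]
Hence $\int_\K r^{q+1}\le2\int_\K r^q|f|^2$, and H\"older's inequality gives $\int_\K r^{q+1}\lesssim\int_\K|f|^p$. The same identity and \eqref{ode} then give $\|f'\|_{L^2}^2\lesssim M\int_\K|f|^p$. Integrating $(|f|^2)'$ along a path to infinity, we obtain
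\[
\|f\|_\infty^4\le4\mu\|f'\|_{L^2}^2\lesssim M\mu\|f\|_\infty^4\int_\K|f|^{2(q-1)} .
\]
Here $f\not\equiv0$, since otherwise $g\equiv0$ by \eqref{ode}. The last integral is $\lesssim\mu^{q-1}$ if $1\le q\le2$, and $\lesssim\mu M^{1-2/q}$ if $q>2$. In both cases $b^sM^{1-s}\gtrsim1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
For large $\Lambda$ there are $\gtrsim\Lambda^N$ admissible $n$ with $|n|\le\gamma\Lambda$. By Proposition~\ref{lower} and Lemma~\ref{wave}, each is the nodal vector of a bound state. Together with Proposition~\ref{upper}, this proves (i). Parts (ii) and (iii) are Propositions~\ref{sub} and~\ref{super}. Part (iv) is Proposition~\ref{components} in the appendix.
\end{proof}

\section{Nonrelativistic Limit}\label{sec:nr}

In this section $c_0=1$. For an $n$-wave put
\[
\lambda=2M\delta=2m(mc^2-\omega),\quad \phi=(2M)^{\frac1{2q}}f,\quad \psi=(2M)^{1+\frac1{2q}}g,\quad \mathcal E=(2M)^{1/q}\M .
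\]
The constraint $\M=\mu$ reads $\mathcal E=(2ma)^{1/q}$. For $2k^2\le\lambda\le2M^2$, Lemma~\ref{mass} gives
\begin{equation}\label{E}
\mathcal E\gtrsim k\lambda^{\frac1q-\frac12},\qquad\text{and}\qquad \mathcal E\asymp k\lambda^{\frac1q-\frac12}\quad\text{if $q>2$ or $\lambda=2k^2$}.
\end{equation}

\begin{lemma}\label{compact}
Fix an admissible $n$ and a sequence of $n$-waves with $M\to\infty$ and $\lambda\to\lambda_*\in[2k^2,\infty)$. Along a subsequence, $(\phi,\psi)\to(\phi_*,-\phi_*')$ in $H^1$ and $\mathcal E\to\|\phi_*\|_{L^2}^2$, where
\[
-\phi_*''+\lambda_*\phi_*=\chi_\K|\phi_*|^{2q}\phi_*
\]
with Kirchhoff conditions. On each bounded edge, $\max|\phi_*|^{2q}\asymp\lambda_*$ and consecutive zeros of $\phi_*$ are at distance $T_e$, for some $T\in X_n$.
\end{lemma}

\begin{proof}
On $\K$, with $W=(\phi^2+\psi^2/(4M^2))^q$, the system is
\[
\phi'=-\Big(1+\frac{W-\lambda}{4M^2}\Big)\psi,\qquad \psi'=(W-\lambda)\phi .
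\]
By Lemma~\ref{mass}(iii), $\max W\asymp\lambda$ on each edge. So $\phi$ and $\psi'$ are bounded. Since $\psi$ has a zero on each edge, it is bounded too. The Arzel\`a--Ascoli theorem and the system give $C^1$ convergence on the bounded edges along a subsequence. The limit is nonzero on each edge, so its zeros are simple and their spacing is $\lim T_e$. On the half-lines use \eqref{tail}, where $\kappa$ and $2M\tau$ both tend to $\sqrt{\lambda_*}$. The vertex conditions pass to the limit.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{limit}}]
We choose a set $A$ of admissible vectors with the following property. For each $n\in A$ there is $\lambda_2>\lambda_1:=2k^2$ such that, for all large $M$, the quantity $\mathcal E-(2ma)^{1/q}$ has opposite strict signs on the $n$-waves with $\lambda=\lambda_1$ and on those with $\lambda=\lambda_2$. Below, $\gamma>0$ is a small constant.

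If $q<2$, take all $n$ with $|n|\le\gamma\sqrt a$. By \eqref{E}, the sign is negative at $\lambda_1$ and positive at a large $\lambda_2$.

If $q>2$, take all $n$ with $|n|\ge\gamma^{-1}\sqrt a$. By \eqref{E}, the sign is positive at $\lambda_1$ and negative at a large $\lambda_2$.

Let $q=2$. Consider a sign-changing solution of $-\phi''+\lambda\phi=\phi^5$, and put $\beta=3\lambda/\max\phi^4\in(0,1)$. By conservation of energy, the distance $T$ and the mass $\mathfrak m$ between consecutive zeros satisfy
\[
\sqrt\lambda\,T=2\sqrt\beta\int_0^1\frac{dx}{\sqrt{1-x^6-\beta(1-x^2)}},\qquad
\mathfrak m=2\sqrt3\int_0^1\frac{x^2\,dx}{\sqrt{1-x^6-\beta(1-x^2)}} .
\]
Both increase strictly with $\beta$. As $\beta\to1$, they tend to $\infty$ and to $\mathfrak m_1=\sqrt3\pi/2$, respectively.

Apply this to the limits $\phi_*$ of Lemma~\ref{compact}. At $\lambda_*=\lambda_1$ we have $\sqrt{\lambda_1}\,T_e\lesssim1$, and each half-line carries mass $\phi_*(v)^2/(2\sqrt{\lambda_1})\lesssim1$. So
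\[
\|\phi_*\|_{L^2}^2\le\mathfrak m_0|n|+C_0,
\]
with constants $\mathfrak m_0<\mathfrak m_1$ and $C_0$ independent of $n$. As $\lambda_*\to\infty$ we have $\|\phi_*\|_{L^2}^2\ge(\mathfrak m_1-o(1))(|n|-N)$. By Lemma~\ref{compact}, we may therefore take all $n$ with
\[
\mathfrak m_0|n|+C_0<\sqrt{2ma}<\mathfrak m_1(|n|-N).
\]

In all three cases $A$ has the stated size. Lemma~\ref{wave} gives bound states with nodal vector $n$ and $\lambda\in(\lambda_1,\lambda_2)$ for all large $c$. Their components are
\[
u^1=(2ma)^{-\frac1{2q}}\phi,\qquad u^2=\frac i{2mc}(2ma)^{-\frac1{2q}}\psi .
\]
Lemma~\ref{compact} now yields the convergence, with $\nu_n=\lambda_*/(2m)$. The boxes $X_n$ are pairwise disjoint, so limits for different $n$ have different zero spacings on some edge.
\end{proof}

\appendix
\section{Connected components of the solution set}

We use three known facts.
\begin{enumerate}[label=(F\arabic*)]
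\item In a semialgebraic family of sets, the relation ``two points lie in the same connected component of a fibre'' is semialgebraic. This follows from Hardt's triviality theorem \cite[Chapter 9]{vdD}.
\item If the fibres of a semialgebraic family have dimension at most two and finite area, then the area is a polynomial in globally subanalytic functions of the parameters and their logarithms \cite{CLR}. In particular, it is definable in $\R_{\rm an,exp}$.
\item The structure $\R_{\rm an,exp}$ is o-minimal \cite{DM}. Hence the fibres of a definable family have a uniformly bounded number of connected components \cite[Chapter 3]{vdD}.
\end{enumerate}

\begin{proposition}\label{components}
For large $\Lambda$, the set of currentless bound states has $\gtrsim\Lambda^N$ connected components. If $p$ is rational, it always has $\lesssim(1+\Lambda)^N$ components.
\end{proposition}

\begin{proof}
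\emph{Lower bound.} Take $n$ as in Proposition~\ref{lower}, and let $[\delta_1,\delta_2]$ be the interval to which Lemma~\ref{wave} is applied there. Let $\mathcal Z_n$ be the set of phase multiples of $n$-waves of mass $\mu$ with $\delta\in[\delta_1,\delta_2]$. These sets are nonempty, compact and disjoint, so it suffices to show that they are relatively open.

At a point of $\mathcal Z_n$, the parameters $T_e,\xi_v,\delta$ lie in the interior of their ranges, all $f_v>0$, and $G(h_e,f_v)>0$ for $v\in V'$. A nearby currentless state has $f\ne0$ at all vertices, so it is a single phase times a nearby real solution. The strict inequalities persist, so this solution arises from a nearby point of $X$, with $B_v=0$ and $P_e\in2T_e\mathbb Z$. By continuity $P_e=0$, and the state lies in $\mathcal Z_n$.

\emph{Upper bound.} For rational $q$, the function $H$ and the planar vector field $\mathcal V$ of the system on the core are semialgebraic in $(f,g,\delta,M)$. The nonconstant orbits are the components of the curves $L(z)=\{H=H(z),\ \mathcal V\ne0\}$.

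Suppose that the nonconstant orbit of $z$ reaches $z'$ at a positive time, and consider the arc described until the first such time. It is the component of $L(z)\setminus\{z,z'\}$ that leaves $z$ in the direction $\mathcal V(z)$. The point $z'$ is reached exactly when this component arrives at $z'$ in the direction $\mathcal V(z')\neq0$. By (F1), these arcs form a semialgebraic family.

The time $\mathsf t(z,z')$ and the mass $\mathsf m(z,z')$ of an arc are the areas of the vertical surfaces over it of heights $1/|\mathcal V|$ and $r/|\mathcal V|$. They are definable by (F2). Put $\mathsf t(z,z)=\mathsf m(z,z)=0$ if the orbit is not periodic.

A currentless solution is determined, continuously, by $\delta$ and, for each bounded edge, a phase and two real endpoint values $z_e,z_e'$. Either $z_e=z_e'$ is an equilibrium and the edge has mass $\ell_e|z_e|^2$, or, for some integer $d_e\ge0$,
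\[
\ell_e=\mathsf t(z_e,z_e')+d_e\mathsf t(z_e,z_e),\qquad \int_er=\mathsf m(z_e,z_e')+d_e\mathsf m(z_e,z_e).
\]
By Lemma~\ref{turns} we may take $d_e\lesssim1+\Lambda$. The vertex conditions and the masses of the half-lines are semialgebraic in these data. So the data of bound states with given $(d_e)$ form a fibre of one definable family, whose real parameters are $(d_e)$, $M$ and $\mu$. By (F3), each fibre has $O(1)$ components. Only $O((1+\Lambda)^N)$ fibres are needed.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACT} F. Agostinho, S. Correia and H. Tavares, A comprehensive study of bound-states for the nonlinear Schr\"odinger equation on single-knot metric graphs, arXiv:2502.14097.

\bibitem{BGK} R. Band, S. Gnutzmann and A. J. Krueger, On the nodal structure of nonlinear stationary waves on star graphs, arXiv:1901.04275.

\bibitem{BCT} W. Borrelli, R. Carlone and L. Tentarelli, Nonlinear Dirac equation on graphs with localized nonlinearities: bound states and nonrelativistic limit, \emph{SIAM J. Math. Anal.} \textbf{51} (2019), 1046--1081.

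\bibitem{CGJT} P. Carrillo, D. Galant, L. Jeanjean and C. Troestler, Infinitely many normalized solutions of $L^2$-supercritical NLS equations on noncompact metric graphs with localized nonlinearities, arXiv:2403.10959.

\bibitem{CG} P. Chen and Q. Guo, Multiplicity and nonrelativistic limit of bound states of nonlinear Dirac equations on noncompact metric graphs with localized nonlinearities, arXiv:2606.29514.

\bibitem{CLR} G. Comte, J.-M. Lion and J.-P. Rolin, Nature log-analytique du volume des sous-analytiques, \emph{Illinois J. Math.} \textbf{44} (2000), 884--888.

\bibitem{vdD} L. van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.

\bibitem{DM} L. van den Dries and C. Miller, On the real exponential field with restricted analytic functions, \emph{Israel J. Math.} \textbf{85} (1994), 19--56.

\bibitem{HJ1} Z. He and C. Ji, Normalized solutions of nonlinear Dirac equations on noncompact metric graphs with localized nonlinearities, arXiv:2505.15100.

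\bibitem{HJ2} Z. He and C. Ji, Nonrelativistic limit of normalized solutions of nonlinear Dirac equations on noncompact metric graphs with localized nonlinearities, arXiv:2510.15378.

\bibitem{KNP} A. Kairzhan, D. Noja and D. E. Pelinovsky, Standing waves on quantum graphs, \emph{J. Phys. A} \textbf{55} (2022), 243001.

\bibitem{ST1} E. Serra and L. Tentarelli, Bound states of the NLS equation on metric graphs with localized nonlinearities, \emph{J. Differential Equations} \textbf{260} (2016), 5627--5644.

\bibitem{ST2} E. Serra and L. Tentarelli, On the lack of bound states for certain NLS equations on metric graphs, \emph{Nonlinear Anal.} \textbf{145} (2016), 68--82.

\bibitem{W} J. H. Wolkowisky, Existence of solutions of the Hartree equations for $N$ electrons. An application of the Schauder--Tychonoff theorem, \emph{Indiana Univ. Math. J.} \textbf{22} (1972), 551--568.

\end{thebibliography}
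\end{document}
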